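\documentclass[prd,aps,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Next-to-leading order cubic, quartic and all even-order spin effects in the energy loss and phase evolution of binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the power radiated by two black holes on a circular orbit with aligned spins at next-to-leading order in the post-Newtonian (PN) expansion, for arbitrary masses, at cubic order in the spins and at every even order. The even part is a polynomial of degree six. We use it, with the cubic part, to obtain the 4.5PN cubic and 5PN quartic terms of the orbital phase. Beyond quadratic order in spin, the power was previously known only at leading order or in the test-body limit. We work in the corotating frame, where the binary and its waves are stationary and a black hole couples to the Ernst potential at a single complex point. No coefficient is fitted to known fluxes. The results reproduce the next-to-leading order spin-orbit and spin-spin terms, and the cubic, quartic and sextic terms for a test mass orbiting a Kerr black hole.
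\end{abstract}
\maketitle

\section{Introduction}

The phase of the gravitational waves from an inspiraling binary is set by two functions of the orbital frequency, the binding energy and the radiated power. For rapidly rotating black holes both depend on high powers of the spins. These terms must be included as post-Newtonian (PN) waveforms are pushed beyond 4PN order.

The spin-orbit terms of the power at next-to-leading order (NLO) were found in \cite{BBF}. Pardo and Maia \cite{PM} derived them, together with the phase, in the effective field theory (EFT) of \cite{GR,Porto}. The spin-orbit terms have since been carried to 4PN order \cite{BMB,MBBB}, and so have the terms quadratic in spin \cite{BFMP,CPP,CPY}. At higher orders in spin the power is known only at leading order (LO). The cubic terms are due to Marsat \cite{Marsat}, and Siemonsen, Steinhoff and Vines \cite{SSV} obtained the LO power of black holes to all orders in spin. Recent waveform models accordingly stop at the 3.5PN cubic term \cite{Morras}. More is known in neighboring problems. The NLO conservative dynamics has been computed through fourth order in spin \cite{GOV,SV,LMV,LT} and studied through sixth order \cite{BKSKV}. There are also high-order fluxes for test bodies \cite{Fujita,RSPM} and tree-level waveforms for scattering \cite{DNG,BBCGT,AHHH}.

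In this paper we extend the NLO power of aligned, circular black-hole binaries to cubic order and to all even orders in spin, for any mass ratio. The new results are the amplitudes \eqref{A22}--\eqref{A21}, the power \eqref{F4}--\eqref{F3} and the phase \eqref{ph3}--\eqref{ph4}. We do not obtain the odd terms from fifth order on, where the conservative dynamics already mixes with the response of the horizon \cite{BKSKV}. As in \cite{PM}, tails and horizon absorption are left out.

The method combines several known ideas. These are the reduction of the EFT along a Killing vector \cite{KS}, the Ernst potential \cite{Ernst} of a helical Killing vector \cite{Klein}, and the description of a Kerr black hole by an imaginary displacement \cite{NJ,VS,GMOOV}. They lead to the action \eqref{body}, which we have not seen elsewhere and which makes the calculation short.

Section \ref{sec:setup} sets up the theory in the corotating frame. In section \ref{sec:eom} we derive the interactions and solve for the orbit. Section \ref{sec:energy} gives the binding energy and the energy loss, and section \ref{sec:phase} the phase. We compare with the literature in section \ref{sec:comp} and conclude in section \ref{sec:final}. Appendix \ref{app:tool} collects intermediate calculations, and appendix \ref{app:match} matches the action to the Kerr black hole.

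We use $G=c=1$ and signature $(-,+,+,+)$. The masses define $M=m_1+m_2$, $X_A=m_A/M$, $\nu=X_1X_2$, $\mu=\nu M$ and $\delta=X_1-X_2$. The orbital frequency is $\Omega$, and $v=(M\Omega)^{1/3}$. The spins are $S_A=m_Aa_A=m_A^2\chi_A$, and
\begin{equation}
\begin{gathered}
a=a_1+a_2,\qquad d=a_1-a_2,\qquad \Delta=\delta\,d,\qquad n=\nu d^2,\\
s_k=X_2a_1^k+X_1a_2^k,\qquad s=s_1=\tfrac12(a-\Delta),\qquad \sigma=a-s .
\end{gathered}
\end{equation}
Then $\Delta^2=(1-4\nu)d^2$, $s_2=s^2+n$ and $s_3=s^3+n(a+s)$. As in \cite{SSV}, we expand in $v$ at fixed $a_A/r$, where $r$ is the separation. Relative orders $v^0$ and $v^1$ are the LO terms that are even and odd in the spins, and $v^2$ and $v^3$ are the NLO terms. A term of order $v^j$ and degree $k$ in the spins is of $(k+j/2)$PN order.

\section{EFT setup}\label{sec:setup}

\subsection{Conservative sector}

A circular binary is invariant under $k=\partial_t+\Omega\partial_\varphi$. In corotating coordinates,
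\begin{equation}
\dd s^2=-f(\dd t+A_i\dd x^i)^2+f^{-1}\gamma_{ij}\dd x^i\dd x^j .
\end{equation}
We trade $A_i$ for the twist potential $\psi$ and use the Ernst potential $\cE=f+i\psi$. Flat space is
\begin{equation}\label{flat}
\cE_0=f_0+2i\Omega z,\qquad f_0=1-\Omega^2\rho^2,\qquad \gamma_0=f_0(\dd\rho^2+\dd z^2)+\rho^2\dd\varphi^2 .
\end{equation}
All fields are symmetric under reflection in the orbital plane, so that $\cE(-z)=\bar\cE(z)$.

Minus the Lagrangian, at fixed $m_A$ and $S_A$, is
\begin{equation}\label{action}
\cM=\frac1{16\pi}\int\dd^3x\sqrt\gamma\left[-\mathcal R(\gamma)+\frac{\nabla\cE\cdot\nabla\bar\cE}{2f^2}\right]+\cM_1+\cM_2 .
\end{equation}
Its stationary value is the free energy $E-\Omega J$, with $J$ the total angular momentum (see, e.g., \cite{BBL}). For each black hole we take
\begin{equation}\label{body}
\cM_A=\frac{m_A}{2}\left[e_A+\frac{\cE(Z_A)}{e_A}\right].
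\end{equation}
The point $Z_A$ is reached from the orbital plane by following the orthogonal geodesic of $\gamma$ for an imaginary length $ia_Ae_A$. The variable $e_A$ is to be extremized. For $a_A=0$ this gives $m_A\sqrt f$. Appendix \ref{app:match} shows that \eqref{body} describes a Kerr black hole to all orders in spin through order $v^2$, and through cubic order in spin at order $v^3$.

Complex points are shorthand for Taylor series in $a_A$. As usual in the EFT, integrals over the near zone are defined by analytic continuation, so self-field terms and surface terms vanish \cite{GR}. We write $z=iy$, which makes $\cE$ a real function of $y$.

Consider first a body in the background \eqref{flat}, and let $Z_A=(\rho_A,iy)$. The geodesic obeys $\dd^2\rho/\dd z^2\simeq-\Omega^2\rho$. Its length is therefore $iL$, with $L=y\sqrt{f_0}+\Omega^4\rho_A^2y^3/6+O(\Omega^6)$. Setting $e_A=L/a_A$ and extremizing gives $y=a_A$ and $e_A=\sqrt{f_0}$ up to $O(\Omega^4)$, and
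\begin{equation}\label{free}
\cM_A^{\rm free}=m_A\left[\sqrt{f_0}-\frac{\Omega a_A}{\sqrt{f_0}}+\frac16\Omega^5a_A^3\rho_A^2\right]+O(\Omega^6).
\end{equation}
We always label a body by the transverse position of $Z_A$. The two bodies lie on a line through the axis, and we give them signed coordinates $\rho_1>0>\rho_2$, with $r=\rho_1-\rho_2$.

\subsection{Radiative sector}

The amplitude to emit a wave is the linear response of the action to that wave \cite{GR}. A wave with azimuthal number $m$ and frequency $\omega=m\Omega$ is invariant under $k$. Its amplitude is thus the response of \eqref{action} to a stationary perturbation of \eqref{flat}.

We construct these perturbations one helicity at a time. Complexified Minkowski space is K\"ahler, with holomorphic coordinates $t-z$ and $x^1+ix^2$ and potential $2z^2+\rho^2$. If $\Box\Phi=0$, the potential $\mathcal K=2z^2+\rho^2-4\Phi$ gives a linearized vacuum solution of definite helicity \cite{Pleb}. Let $D=\partial_z-i\Omega\rho\partial_\rho$ be the antiholomorphic minus the holomorphic part of $k$. For $\Phi$ invariant under $k$, contracting $k$ with the three parallel two-forms gives the Boyer--Finley form \cite{BF}
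\begin{equation}
f=\tfrac14D^2\mathcal K,\qquad \bar\cE=1-2i\Omega w,\qquad \gamma=\dd w^2+\rho^2(\dd\tau^2+\dd\varphi^2),
\end{equation}
where $w=D\mathcal K/4$ and $\tau=\ln\rho+i\Omega z$. A displacement along $D$ by $D\Phi/f_0$ restores $w$ to its flat value and leaves $\tau$ and $\varphi$ unchanged. In this gauge
\begin{equation}\label{pert}
\delta\bar\cE=0,\qquad \delta\cE=-2f_0D\frac{D\Phi}{f_0}\equiv-2\,\cU,\qquad
\delta\gamma=-2i\Omega\frac{D\Phi}{f_0}\rho^2(\dd\tau^2+\dd\varphi^2).
\end{equation}
A real perturbation is the sum of \eqref{pert} and its conjugate. With $\Pi=-\Phi$,
\begin{equation}\label{U}
\cU=(\partial_y+\Omega\rho\partial_\rho)^2\Pi+2\Omega^3\rho^2\partial_y\Pi+O(\Omega^4).
\end{equation}

Along the geodesic of a body, $\dd\varphi=0$ and $\rho\,\dd\tau/\dd z=O(\Omega)$. Hence $\delta\gamma$ changes $L$ only at $O(\Omega^3)$. Since $\partial\cM_A/\partial L=O(\Omega)$ at fixed endpoint, this change can be dropped. The coupling of a free body is
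\begin{equation}\label{lin}
\delta\cM_A=-\frac{m_A\,\cU}{\sqrt{f_0}}\bigg|_{\rho=\rho_A,\;y=a_A}+O(\Omega^4).
\end{equation}

Appendix \ref{app:tool} gives $\Pi$ for the wave of pure multipole order $(\ell,m)$. Omitting a factor $\cos m\varphi$, equation \eqref{U} yields
\begin{align}
\cU_{22}&=\rho^2\left[1+\tfrac43\Omega y+\tfrac1{21}\Omega^2(22y^2-\rho^2)+\Omega^3\left(\tfrac47y^3+\tfrac{16}{21}y\rho^2\right)\right],\nonumber\\
\cU_{21}&=\rho\left[y+\tfrac23\Omega(y^2+\rho^2)+\tfrac1{42}\Omega^2(11y^3+31y\rho^2)+\Omega^3\left(\tfrac1{14}y^4+\tfrac{11}{12}y^2\rho^2+\tfrac{53}{336}\rho^4\right)\right],\nonumber\\
\cU_{33}&=\rho^3\left[1+\tfrac32\Omega y\right],\qquad
\cU_{32}=\rho^2\left[y+\Omega\left(y^2+\tfrac12\rho^2\right)\right],\qquad
\cU_{31}=\rho\left[\rho^2+4y^2+\Omega\left(2y^3+\tfrac{11}2y\rho^2\right)\right].\label{Ulm}
\end{align}
Write the response of the binary as $\delta\cM=-\mu r_0^\ell\cA_{\ell m}$, with $r_0=M/v^2$. The multipole formula for the power \cite{Blanchet} then reads
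\begin{equation}\label{flux}
\frac{\dd E}{\dd t}=-\frac{32}5\nu^2v^{10}F,\qquad
F=\cA_{22}^2+\frac{\cA_{21}^2}{16}+v^2\left[\frac{1215}{896}\cA_{33}^2+\frac{20}{63}\cA_{32}^2+\frac{\cA_{31}^2}{8064}\right]+O(v^4).
\end{equation}
The weights are fixed by the Newtonian power in each mode. We need the two quadrupoles through order $v^3$ and the octupoles through order $v$. The tail multiplies each term by $1+2\pi mv^3$. At order $v^3$ it produces only terms even in the spins, which do not mix with ours.

\section{Equations of motion}\label{sec:eom}

Since $M/r\sim\Omega^2r^2$, NLO accuracy requires four kinds of terms. The terms in $m_1m_2$, and those in $m_A$ times a wave, are needed through $\Omega^3$. The terms in $m_1^2m_2$, and those in $m_1m_2$ times a wave, are needed through $\Omega$. We follow the Fokker method \cite{Blanchet} and evaluate \eqref{action} on the sum of the linear fields. Because the action is stationary, these fields need be correct only through first order in $\Omega$, and the error is of relative order $v^4$. They must be taken in the same gauge in all terms to that order.

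\subsection{Interactions at first order in the frequency}

Set $\cE=(1-\Xi)/(1+\Xi)$ with $\Xi=-i\Omega z+\xi$. The field term in \eqref{action} becomes $2\nabla\Xi\cdot\nabla\bar\Xi/(1-\Xi\bar\Xi)^2$. To first order in $\Omega$, the linear solution \eqref{pert} has $\xi=(1+2\Omega y)\,\cU$ harmonic, and
\begin{equation}\label{gauge}
\gamma=\dd z^2+(1+4\Omega B)\,\dd\mathbf x_\perp^2,\qquad B=\mathrm{Im}\,\Theta,\qquad \partial_z\Theta=\xi .
\end{equation}
These are Gaussian normal coordinates, so $Z_A$ lies at $y=a_Ae_A$. Let $u_A$ and $u_A'$ be the values of $\xi$ and $\partial_y\xi$ at $y=a_A$. Eliminating $e_A$ from \eqref{body} gives
\begin{equation}\label{quad}
\frac{\cM_A}{m_A}=1-\Omega a_A-(1-2\Omega a_A)u_A+(1-3\Omega a_A)u_A^2-\frac12\left[u_A-(1-2\Omega a_A)a_Au_A'\right]^2 .
\end{equation}
The linear term sources the field
\begin{equation}\label{xiA}
\xi_A=\frac{m_A(1-2\Omega a_A)}{|\mathbf x-\bar Z_A|}.
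\end{equation}
Its value at the other body is proportional to $V$, where
\begin{equation}
R=\sqrt{r^2-a^2},\qquad V=\frac1R,\qquad V'=\frac{\partial V}{\partial a}=\frac a{R^3}.
\end{equation}

At $\Omega=0$, both quadrupole waves have the form $\Theta=i\theta$ with
\begin{equation}\label{PQC}
\theta=\partial_y\Pi=yP-\tfrac12y^2Q+C .
\end{equation}
Here $P$, $Q$ and $C$ depend only on $\mathbf x_\perp$, with $\nabla^2P=\nabla^2Q=0$ and $\nabla^2C=-Q$. The term of $\cM$ that is linear in $m_1$, $m_2$ and the wave comes from \eqref{quad} and from the cubic bulk vertex, which is evaluated in appendix \ref{app:tool}. It equals $m_1m_2\cW$, with
\begin{align}
\cW={}&\sum_{A\ne A'}(1-2\Omega a_{A'})\Big\{2(1-4\Omega a_A)u_AV-\big[u_A-(1-2\Omega a_A)a_Au_A'\big]\big[V-(1-2\Omega a_A)a_AV'\big]\Big\}\nonumber\\
&+\Omega\left\langle\frac{r^2}{R^3}(2C-y^2Q)+\frac aR\big[4P+2(1-2\alpha)yQ\big]+R\big[4-2\alpha(1-\alpha)\big]Q\right\rangle+O(\Omega^2).\label{W}
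\end{align}
Now $u_A$ refers to the wave alone. The brackets denote the average over $0\le\alpha\le1$ on the segment
\begin{equation}
\rho=(1-\alpha)\rho_1+\alpha\rho_2,\qquad y=-(1-\alpha)a_1+\alpha a_2 .
\end{equation}

Two checks of \eqref{W} hold to all orders in spin. A harmonic $C$ alone is a change of coordinates with $\delta r=2\Omega r\langle C\rangle$, and \eqref{W} gives the corresponding change of $-V$. A constant $P$ rescales $k$ by $N=1-P$. The LO interaction $-m_1m_2(1-2\Omega a)V(r,a)$ must then become $-m_1m_2N^2(1-2N\Omega a)V(r,Na)$, and \eqref{W} reproduces this.

\subsection{Two-body free energy}

To find the term in $m_1m_2$, first place body 1 on the axis. Its linear field is then axisymmetric and independent of $t$, with
\begin{equation}
\Pi=m_1\left[Y\arcsin(Y/\rho)+\sqrt{\rho^2-Y^2}\right],\qquad Y=y+a_1 .
\end{equation}
This agrees with \eqref{gauge}, \eqref{xiA} and the Kerr solution \eqref{kerr}. Equations \eqref{U} and \eqref{lin} give the interaction for $\rho_1=0$, and the result is symmetric in the two bodies.

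Now displace both bodies together. The $\Omega^2$ and $\Omega^3$ terms of the background are quadratic in the coordinates, so the interaction is quadratic in the displacement. The only possible additional term is therefore proportional to $\rho_1\rho_2$. Its coefficient can be read off for a displacement much larger than $r$. There $f_0=N^2$ is locally constant, $\cE_0=N^2(1+2i\Omega z/N^2)$, and $r$ is the proper separation. The LO interaction becomes $-m_1m_2NV(1-2\Omega a/N^2)$. Thus
\begin{equation}\label{M12}
\cM_{12}=-m_1m_2\left\{V\left[1-2\Omega a+\tfrac32\Omega^2r^2-\Omega^3ar^2-\Omega^2\rho_1\rho_2\left(\tfrac12+\Omega a\right)\right]+2\Omega^3r^2\arcsin\frac ar\right\}.
\end{equation}

The term in $m_1^2m_2$ is \eqref{body} for body 2, evaluated in the exact Kerr field of body 1. Appendix \ref{app:tool} gives
\begin{align}
\cM_{112}&=m_1^2m_2\left[V^2-\tfrac12(V-a_2V')^2+\Omega K(a_1,a_2)\right],\label{M112}\\
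K(a_1,a_2)&=\frac{2a_1-\frac12a_2}{r^2}+\frac{\frac{10}3a_1^3+\frac72a_1^2a_2-2a_1a_2^2-\frac73a_2^3}{r^4}+O(a_A^5).\label{K}
\end{align}

From here on we measure lengths in units of $r_0$. Then $\Omega=v$, $M=v^2$, and
\begin{equation}
a=v^2(X_1\chi_1+X_2\chi_2),\qquad d=v^2(X_1\chi_1-X_2\chi_2).
\end{equation}
Terms of order $v^2$ are always exact in the spins, and terms of order $v^3$ are truncated after cubic order. Adding \eqref{free}, \eqref{M12}, \eqref{M112} and its mirror image gives $\cM=\sum_Am_A(1-\Omega a_A)-\mu v^2\cL$, with
\begin{align}
\cL={}&\sum_A\frac{m_A}{\mu}\left[\tfrac12(1+va_A)\rho_A^2+\tfrac18v^2(1+3va_A)\rho_A^4-\tfrac16v^3a_A^3\rho_A^2\right]+(1-2va)V\nonumber\\
&+v^2\left[\tfrac12(3r^2-\rho_1\rho_2)V-\tfrac12V^2-sVV'+\tfrac12s_2V'^2\right]\nonumber\\
&+v^3\left[2r^2\arcsin\frac ar-a(r^2+\rho_1\rho_2)V-X_1K(a_1,a_2)-X_2K(a_2,a_1)\right].\label{L}
\end{align}
The equations of motion are $\partial\cL/\partial\rho_A=0$.

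\subsection{Center-of-mass correction and separation}

Write $\rho_1=r(X_2+\nu c)$ and $\rho_2=r(-X_1+\nu c)$. Varying $c$ gives $c=-vd+v^2c_2+v^3c_3$, where
\begin{equation}\label{cm}
c_2=\sigma d+\tfrac12\delta(r^2-V),\qquad
c_3=-\sigma c_2-\nu dV+\tfrac32\delta sr^2+\tfrac13(a_1^3-a_2^3)-\delta aV .
\end{equation}
Substituting this in \eqref{L}, with $r^2=R^2+a^2$, we find
\begin{equation}
\cL=\tfrac12(1+vs)r^2+\frac{1-2va}R+v^2L_2+v^3L_3,
\end{equation}
where
\begin{align}
L_2={}&-\frac{nr^2}2+\frac{(1-3\nu)r^4}8+\frac{(3+\nu)r^2}{2R}-\frac1{2R^2}-\frac{sa}{R^4}+\frac{s_2a^2}{2R^6},\\
L_3={}&\frac{3(1-3\nu)s+\nu\Delta}8(R^4+2a^2R^2)+\left[(1+\nu)a-\frac{\nu\Delta}2\right]R-\frac{2a-\frac52s}{R^2}+\left(\frac{n\sigma}2-\frac{s_3}6\right)R^2\nonumber\\
&+\frac{(\frac13+\nu)a^3-\frac12\nu\Delta a^2}R-\frac{\frac43a^3-4a^2s+as_2-\frac16s_3}{R^4}.
\end{align}
The LO solution is $R_*^3=(1-2va)/(1+vs)$. The NLO terms shift it by
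\begin{equation}
\delta R=-\frac{v^2\,\partial_R(L_2+vL_3)}{3(1+vs)}\bigg|_{R_*}.
\end{equation}
Expanding in $v$ gives
\begin{align}
r^2={}&1+a^2-\tfrac23v(s+2a)+v^2\left[-2+\tfrac23\nu+\tfrac59s^2-\tfrac{16}9as+\left(\tfrac29+\tfrac43\nu\right)a^2+\tfrac23n+2s_2a^2\right]\nonumber\\
&+v^3\Big[\left(\tfrac{14}3+\tfrac{10}9\nu\right)s-\left(\tfrac83+\tfrac{28}9\nu\right)a+\tfrac{14}{81}s^3-\tfrac{116}{27}as^2+\left(\tfrac{74}{27}+\tfrac{22}9\nu\right)a^2s\nonumber\\
&\qquad-\left(\tfrac{212}{81}+\tfrac{10}9\nu\right)a^3+\tfrac19(2s-32a)n\Big].\label{r2}
\end{align}

\section{Binding energy and energy loss}\label{sec:energy}

\subsection{Binding energy}

On the solution,
\begin{align}
\cL={}&\tfrac12(3+a^2)+\tfrac12v(s-4a+sa^2)\nonumber\\
&+v^2\left[\tfrac{9+\nu}8-\tfrac16(s+2a)^2-\tfrac12n+\tfrac{7-\nu}4a^2-sa+\tfrac{1-3\nu}8a^4+\tfrac12s^2a^2\right]\nonumber\\
&+v^3\Big[\left(\tfrac{15}8-\tfrac\nu{24}\right)s-\left(3-\tfrac{31}{24}\nu\right)a+\tfrac5{54}s^3-\tfrac{19}9as^2+\left(\tfrac{79}{36}-\tfrac{13}{12}\nu\right)a^2s-\left(\tfrac{25}{27}-\tfrac{25}{12}\nu\right)a^3+\tfrac16n\sigma\Big].\label{Lon}
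\end{align}
The energy is $\cM-\Omega\,\partial\cM/\partial\Omega$ at fixed masses and spins. Write it as $M-\frac12\mu v^2\hat E$. A term of $\cL$ of order $v^j$ and degree $k$ in the spins enters $\hat E$ with the factor $\frac23(1-j-2k)$. Hence
\begin{align}
\hat E={}&1-a^2+v\left[\tfrac13(7a+\Delta)-a^2(a-\Delta)\right]\nonumber\\
&+v^2\Big[-\tfrac{9+\nu}{12}+\left(-\tfrac{25}{36}+\tfrac56\nu\right)a^2-\tfrac{55}{18}a\Delta+\left(\tfrac5{36}+\tfrac{10}9\nu\right)d^2-\tfrac34a^2\big((2-3\nu)a^2-2a\Delta+\Delta^2\big)\Big]\nonumber\\
&+v^3\Big[\left(\tfrac{11}2-\tfrac{61}{18}\nu\right)a+\left(\tfrac52-\tfrac\nu{18}\right)\Delta+\left(\tfrac{149}{81}-\tfrac{74}9\nu\right)a^3+\left(\tfrac{11}{27}-\tfrac{26}9\nu\right)a^2\Delta\nonumber\\
&\qquad+\left(\tfrac{71}{27}-\tfrac{296}{27}\nu\right)ad^2+\left(\tfrac5{81}-\tfrac{56}{81}\nu\right)\Delta d^2\Big].\label{E}
\end{align}
The even NLO part ends at fourth order in spin. The conservative dynamics at these orders is already known \cite{GOV,SV,BKSKV}. We have rederived it because the amplitudes require \eqref{cm} and \eqref{r2} in the same coordinates as \eqref{W}.

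\subsection{Energy loss}

By \eqref{lin} and \eqref{W}, the amplitudes are
\begin{equation}\label{amp}
\cA_{\ell m}=\sum_A\frac{m_A}\mu\frac{\cU_{\ell m}(\rho_A,a_A)}{\sqrt{1-v^2\rho_A^2}}-v^2\cW_{\ell m}.
\end{equation}
Shifts of the orbit caused by the wave do not contribute, because $\cM$ is stationary.

On the line joining the bodies, the $(2,2)$ wave has $P=\rho^2$, $Q=C=0$ and $\xi=\rho^2(1+\frac{10}3vy)$. The $(2,1)$ wave has $P=0$, $Q=-\rho$, $C=\rho^3/8$ and $\xi=\rho[y+\frac13v(8y^2+2\rho^2)]$. Equation \eqref{W} then gives
\begin{align}
\cW_{22}={}&\sum_A\rho_A^2\left[(1-2va)(V+a_AV')+\tfrac23va_AV\right]+\tfrac43vaV(\rho_1^2+\rho_1\rho_2+\rho_2^2),\\
\cW_{21}={}&\sum_A\rho_A\left\{2(1-2va)a_AV+v\left[2a_A^2V-\tfrac23a_A^3V'+\tfrac23\rho_A^2(V+a_AV')\right]\right\}\nonumber\\
&+vr\left\{\frac{r^2}{R^3}\left[\frac{2ad-3\delta d^2-\delta a^2}{24}-\frac{\delta(1-2\nu)r^2}{16}\right]+\frac{a(d-\delta a)}{6R}+\frac{11}6\delta R\right\}.
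\end{align}
In the last line we have set $c=0$, which suffices at this order.

Inserting \eqref{cm} in \eqref{amp}, we obtain
\begin{align}
\frac{\cA_{22}}{r^2}={}&1+\tfrac43vs+v^2\left[\tfrac{22}{21}s_2-\tfrac53n+\tfrac{19}{42}(1-3\nu)r^2-(1-2\nu)V-(s-\nu a)V'\right]\nonumber\\
&+v^3\Big\{\left(\tfrac{10}{21}a-\tfrac{10}7s\right)n+\tfrac47s^3+\tfrac57\big[2(1-3\nu)s+\nu\Delta\big]r^2\nonumber\\
&\qquad+\tfrac13\big[2(1+\nu)a-2s-7\nu\Delta\big]V+\big[2(1+\nu)as-3\nu a^2+n\big]V'\Big\},\\
\frac{\cA_{21}}r={}&d+v\left[\tfrac16ad-\tfrac12\delta d^2-\tfrac23\delta r^2\right]+v^2\Big\{\tfrac{47}{168}a^2d+\tfrac16\delta ad^2+\left(\tfrac{25}{168}-\nu\right)d^3\nonumber\\
&\qquad+\left[\left(\tfrac{73}{84}-\tfrac{89}{21}\nu\right)d-\tfrac{31}{84}\delta a\right]r^2+\left[\tfrac34\delta a-\left(\tfrac54-\nu\right)d\right]V\Big\}\nonumber\\
&+v^3\left[\left(-\tfrac{67}{42}+\tfrac4{21}\nu\right)\delta+\left(-\tfrac{533}{336}+\tfrac{12}7\nu\right)\delta a^2+\left(\tfrac{13}{24}+\tfrac{67}{28}\nu\right)ad+\left(-\tfrac1{16}+\tfrac{27}7\nu\right)\delta d^2\right].
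\end{align}
In the last line we have used $R=1$. That line is even in the spins and multiplies $d$ in the power, so it is needed only through quadratic order. With \eqref{r2}, the quadrupole amplitudes become
\begin{align}
\cA_{22}={}&1+a^2+v\left[-a-\tfrac13\Delta+\tfrac23a^2(a-\Delta)\right]\nonumber\\
&+v^2\Big[-\tfrac{107}{42}+\tfrac{55}{42}\nu+\left(-\tfrac{71}{36}+\tfrac{34}{21}\nu\right)a^2+\tfrac{121}{63}a\Delta+\left(\tfrac5{28}-\tfrac23\nu\right)d^2\nonumber\\
&\qquad+\left(\tfrac57-\tfrac5{14}\nu\right)a^4-\tfrac{43}{42}a^3\Delta+\left(\tfrac{16}{21}-\tfrac53\nu\right)a^2d^2\Big]\nonumber\\
&+v^3\Big[-\left(\tfrac{163}{126}+\tfrac{46}{63}\nu\right)a-\left(\tfrac{157}{126}+\tfrac{22}{21}\nu\right)\Delta+\left(-\tfrac{244}{81}+\tfrac{101}{42}\nu\right)a^3+\left(\tfrac{275}{252}-\tfrac{143}{126}\nu\right)a^2\Delta\nonumber\\
&\qquad+\left(-\tfrac{341}{189}+\tfrac{1136}{189}\nu\right)ad^2+\left(-\tfrac{223}{2268}+\tfrac{28}{81}\nu\right)\Delta d^2\Big],\label{A22}\\
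\frac{\cA_{21}}r={}&d+v\left[-\tfrac23\delta(1+a^2)+\tfrac16ad-\tfrac12\delta d^2\right]\nonumber\\
&+v^2\Big[\tfrac{94}{63}\delta a-\tfrac{38+148\nu}{63}d-\tfrac{31}{84}\delta a^3+\left(\tfrac{193}{168}-\tfrac{89}{21}\nu\right)a^2d+\tfrac16\delta ad^2+\left(\tfrac{25}{168}-\nu\right)d^3\Big]\nonumber\\
&+v^3\Big[-\left(\tfrac{11}{42}+\tfrac{16}{63}\nu\right)\delta+\left(\tfrac{17}{3024}+\tfrac{52}{63}\nu\right)\delta a^2+\left(-\tfrac{3937}{1512}+\tfrac{9761}{756}\nu\right)ad+\left(\tfrac{1037}{3024}+\tfrac{119}{54}\nu\right)\delta d^2\Big].\label{A21}
\end{align}
The octupoles do not involve $\cW$ at the order required. They are
\begin{align}
\cA_{33}&=-r^3\left[\delta+\tfrac32v(\nu d+\delta s)\right],\qquad
\cA_{32}=r^2\left[s+v\left(s^2-n+\tfrac12(1-3\nu)r^2\right)\right],\nonumber\\
\cA_{31}&=r\left\{4ad-\delta r^2+\tfrac12v\left[(5\nu d-11\delta s)r^2+d(a^2-4a\Delta-d^2)\right]\right\}.
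\end{align}

Substituting the five amplitudes and \eqref{r2} in \eqref{flux}, we find
\begin{align}
F={}&(1+a^2)\left(1+a^2+\tfrac1{16}d^2\right)+v\Big[-2a-\tfrac34\Delta-\tfrac23a^3-\tfrac{13}6a^2\Delta-\tfrac1{12}ad^2-\tfrac1{24}\Delta d^2\nonumber\\
&\qquad+a^2\left(\tfrac43a^3-\tfrac{17}{12}a^2\Delta+\tfrac1{48}ad^2-\tfrac1{16}\Delta d^2\right)\Big]\nonumber\\
&+v^2\left[-\tfrac{1247}{336}-\tfrac{35}{12}\nu+F_{S^2}+F_{S^4}+F_{S^6}\right]+v^3\left[F_{S}+F_{S^3}+O(a_A^5)\right].\label{F}
\end{align}
The linear and quadratic terms are
\begin{align}
F_S&=\left(-\frac94+\frac{136}9\nu\right)a+\left(-\frac{23}{16}+\frac{157}{36}\nu\right)\Delta,\label{F1}\\
F_{S^2}&=-\left(\frac{3839}{1008}+\frac{43}4\nu\right)a^2+\frac{671}{144}a\Delta+\left(\frac{13}{36}-\frac{173}{72}\nu\right)d^2 .\label{F2}
\end{align}
The new terms are
\begin{align}
F_{S^4}={}&\left(\frac{155}{336}-\frac{169}{12}\nu\right)a^4+\frac{251}{96}a^3\Delta+\left(\frac{3419}{1344}-\frac{193}{24}\nu\right)a^2d^2+\frac{23}{144}a\Delta d^2+\left(\frac{89}{4032}-\frac7{72}\nu\right)d^4,\label{F4}\\
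F_{S^6}={}&a^2\left[\left(\frac{1121}{336}-\frac{25}4\nu\right)a^4-\frac{101}{32}a^3\Delta+\left(\frac{127}{56}-\frac{49}8\nu\right)a^2d^2-\frac5{96}a\Delta d^2+\left(\frac{11}{168}-\frac3{16}\nu\right)d^4\right],\label{F6}\\
F_{S^3}={}&\left(-\frac{70495}{4536}+\frac{63}2\nu\right)a^3+\left(-\frac{9125}{3024}+\frac{247}{12}\nu\right)a^2\Delta\nonumber\\
&+\left(-\frac{5029}{864}+\frac{2297}{108}\nu\right)ad^2+\left(-\frac{823}{2592}+\frac{1183}{648}\nu\right)\Delta d^2 .\label{F3}
\end{align}
These enter at 5PN, 7PN and 4.5PN order, respectively. No expansion in spin was made at order $v^2$, so the NLO power has no even term beyond \eqref{F6}. The termination found at LO in \cite{SSV} therefore persists in the even sector at NLO.

\section{Phase evolution}\label{sec:phase}

Energy balance at constant masses and spins gives
\begin{equation}
\frac{\dd\phi}{\dd v}=\frac{5\,q}{32\nu v^6},\qquad q=\frac1{2vF}\frac{\dd(v^2\hat E)}{\dd v}.
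\end{equation}
The derivative acts also on the factors $v^2$ in $a$ and $d$. Together with \eqref{E} and \eqref{F}, this determines the NLO phase at all even orders in spin. Dividing the two series through fourth order in spin, we find
\begin{align}
q={}&1-5a^2-\tfrac1{16}d^2+9a^4+\tfrac38a^2d^2+\tfrac1{256}d^4\nonumber\\
&+v\left[\tfrac{47}6a+\tfrac{19}{12}\Delta-\tfrac{59}2a^3-\tfrac14a^2\Delta-\tfrac{17}{32}ad^2-\tfrac5{48}\Delta d^2\right]\nonumber\\
&+v^2\left[\tfrac{743}{336}+\tfrac{11}4\nu-\left(\tfrac{1583}{252}+6\nu\right)a^2-\tfrac{1129}{144}a\Delta+\left(\tfrac{8159}{8064}+\tfrac{251}{144}\nu\right)d^2-\phi_{S^4}\right]\nonumber\\
&+v^3\left[\left(\tfrac{110869}{2016}+\tfrac{11}8\nu\right)a+\left(\tfrac{319}{18}+\tfrac{17}8\nu\right)\Delta-\tfrac45\phi_{S^3}\right].\label{q}
\end{align}
The terms $v^3\phi_{S^3}$ and $v^2\phi_{S^4}$ scale as $v^9$ and $v^{10}$. Integrating, we obtain the orbital phase
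\begin{equation}
\phi=\phi_0-\frac1{32\nu v^5}\left[1+\dots+v^3\phi_{S^3}+v^2\phi_{S^4}+\dots\right],
\end{equation}
where
\begin{align}
\phi_{S^3}={}&\left(\frac{8451475}{36288}+\frac{955}{48}\nu\right)a^3+\left(\frac{2551445}{24192}+\frac{35}{24}\nu\right)a^2\Delta\nonumber\\
&+\left(-\frac{29555}{27648}+\frac{28885}{3456}\nu\right)ad^2+\left(\frac{940355}{1161216}+\frac{29335}{41472}\nu\right)\Delta d^2,\label{ph3}\\
\phi_{S^4}={}&\left(\frac{1387}{36}-\frac{28}3\nu\right)a^4-\frac{11741}{288}a^3\Delta+\left(\frac{8119}{2688}+\frac{65}{36}\nu\right)a^2d^2\nonumber\\
&-\frac{545}{1152}a\Delta d^2+\left(\frac{5195}{86016}+\frac{313}{3072}\nu\right)d^4 .\label{ph4}
\end{align}
In the stationary-phase approximation, they contribute $-3(8v^3\phi_{S^3}+4v^2\phi_{S^4})/(128\nu v^5)$ to the Fourier phase of the $m=2$ harmonic.

To indicate their size, take equal masses and $\chi_1=\chi_2=\chi$. Up to $v^2=1/6$, the two terms change the wave phase $2\phi$ by about $-1.7\chi^3$ and $-0.10\chi^4$ radians. Horizon absorption also contributes to the phase at these orders and has to be added separately \cite{SSVB}.

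\section{Correspondence with other formalisms}\label{sec:comp}

The variables of \cite{PM,CPY} are $\hat S=(S_1+S_2)/M^2$ and $\hat\Sigma=(a_2-a_1)/M$, with the spin lengths unscaled. They are related to ours by $a=v^2(2\hat S+\delta\hat\Sigma)$ and $d=-v^2\hat\Sigma$. Equation \eqref{F1} becomes
\begin{equation}
v^3F_S=v^5\left[\left(-\tfrac92+\tfrac{272}9\nu\right)\hat S+\left(-\tfrac{13}{16}+\tfrac{43}4\nu\right)\delta\hat\Sigma\right].
\end{equation}
This is the result of \cite{BBF,PM}, and the linear terms of \eqref{E} and \eqref{q} agree as well. Equation \eqref{F2} becomes
\begin{equation}
v^2F_{S^2}=v^6\left[-\left(\tfrac{3839}{252}+43\nu\right)\hat S^2-\left(\tfrac{1375}{56}+43\nu\right)\delta\hat S\hat\Sigma+\left(-\tfrac{227}{28}+\tfrac{3481}{168}\nu+43\nu^2\right)\hat\Sigma^2\right].
\end{equation}
This agrees with \cite{BFMP,CPY} for black holes, as do the quadratic terms of the energy and the phase.

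For a test mass in the Kerr metric, $\nu=0$ and $a=d=\Delta=\chi_1v^2$. Equations \eqref{F3}, \eqref{F4} and \eqref{F6} then give
\begin{equation}
-\frac{112025}{4536}\chi_1^3v^9+\frac{731}{126}\chi_1^4v^{10}+\frac{827}{336}\chi_1^6v^{14}.
\end{equation}
These three coefficients agree with Eq.~(20) of Fujita \cite{Fujita}, which was obtained from the Teukolsky equation. None of them was used as input.

The free energy can be tested beyond the test-body limit. At $S_2=0$, the inverse redshift of body 2 is $(\partial\cM/\partial m_2)^{-1}$, and its precession invariant is $1+\Omega^{-1}\partial\cM/\partial S_2$. Let $x_1=(m_1\Omega)^{2/3}$. At first order in $m_2/m_1$, equation \eqref{Lon} gives the terms $\frac{1526}{81}\chi_1^3x_1^{11/2}-2\chi_1^4x_1^6$ in the former and $-3\chi_1^2x_1^4+\chi_1^3x_1^{9/2}$ in the latter. They agree with Eqs.~(35c) and (36c) of \cite{BKSKV}.

For a spinning test black hole we set $\nu=0$ and $\delta=1$, and find
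\begin{align}
F_{S^3}&=-\tfrac{112025}{4536}a_1^3-\tfrac{6173}{144}a_1^2a_2-\tfrac{1627}{42}a_1a_2^2-\tfrac{2019}{112}a_2^3,\\
F_{S^4}&=\tfrac{731}{126}a_1^4+\tfrac{20}3a_1^3a_2-\tfrac{35}{16}a_1^2a_2^2-\tfrac{227}{72}a_1a_2^3+\tfrac{85}{336}a_2^4 .
\end{align}
The terms up to second order in $a_2$ lie within the range of the expansions of \cite{RSPM}. We have not made that comparison.

\section{Final remarks}\label{sec:final}

We have obtained the NLO power of an aligned, circular black-hole binary at cubic order and at all even orders in spin, for arbitrary masses. It supplies the cubic term of the phase at 4.5PN order and the quartic term at 5PN order. The corotating frame reduces the calculation to the Kerr metric, the linear waves and one bulk integral.

The odd NLO terms from fifth order in spin are not determined here. They depend on operators with two curvatures and one time derivative, which the static matching of appendix \ref{app:match} does not fix. They begin at 6.5PN order. The method also relies on the helical symmetry, so eccentric and precessing orbits would need a separate treatment.

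\appendix

\section{Toolkit}\label{app:tool}

\subsection*{Multipole waves}

The curvature generated by $\Phi$ has two holomorphic and two antiholomorphic derivatives of $\Phi$. Its duality is opposite to that of the K\"ahler form, so a plane wave has helicity $-2$. For a plane wave at polar angle $\vartheta$, we have $R_{tztz}\propto(\partial_t^2-\partial_z^2)^2\Phi\propto\sin^4\vartheta\,\Phi$. The strain is therefore proportional to $\sin^2\vartheta\,\Phi$.

A pure multipole is then a superposition of plane waves weighted by the Wigner function $d^\ell_{m,-2}(\vartheta)/\sin^2\vartheta$. Integrating over the azimuth and setting $\lambda=1-\cos\vartheta$, we obtain
\begin{equation}\label{Pi}
\Pi\propto\rho^m\cos m\varphi\;e^{-\omega y}\int_0^2\dd\lambda\,W(\lambda)\,e^{\omega\lambda y}\sum_{j\ge0}\frac{m!\left[-\omega^2\rho^2\lambda(2-\lambda)/4\right]^j}{j!\,(m+j)!},
\end{equation}
with $W\propto d^\ell_{m,-2}\sin^{m-2}\vartheta$.

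Weights $\delta(\lambda)$ and $\delta'(\lambda)$ give potentials that are at most linear in the antiholomorphic coordinates. For $m=1$, the weight $\delta(\lambda-2)$ gives a potential that is linear in the holomorphic ones. All of these are pure gauge. We use them to remove the moments $W_j=\int W\lambda^j\dd\lambda$ with $j=0,1$, and also $j=2$ when $m=1$. This makes $\delta\gamma=O(\Omega)$ relative to the wave, as assumed in \eqref{lin}. Up to normalization, the remaining moments are
\begin{equation}
\begin{array}{c|c|l}
(\ell,m)&W&W_2,\;W_3,\dots\\\hline
(2,2)&\lambda^2&1,\;5/3,\;20/7,\;5\\
(2,1)&\lambda&0,\;1,\;10/3,\;60/7,\;20\\
(3,3)&\lambda^3(2-\lambda)&1,\;3/2\\
(3,2)&\lambda^2(5-3\lambda)&0,\;1,\;3\\
(3,1)&\lambda(4-3\lambda)&0,\;0,\;1,\;9/2
\end{array}
\end{equation}
For the quadrupoles, \eqref{Pi} becomes
\begin{align}
\Pi_{22}=\rho^2\cos2\varphi\,e^{-\omega y}\Big[&\tfrac{y^2}2+\tfrac{\rho^2}{12}+\omega\big(\tfrac{5y^3}{18}-\tfrac{y\rho^2}{36}\big)+\omega^2\big(\tfrac{5y^4}{42}-\tfrac{5y^2\rho^2}{252}+\tfrac{\rho^4}{2016}\big)\nonumber\\
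&+\omega^3\big(\tfrac{y^5}{24}-\tfrac{5y^3\rho^2}{504}+\tfrac{5y\rho^4}{8064}\big)\Big],\\
\Pi_{21}=\rho\cos\varphi\,e^{-\omega y}\Big[&\tfrac{y^3}6+\tfrac{y\rho^2}8+\omega\big(\tfrac{5y^4}{36}+\tfrac{y^2\rho^2}{12}-\tfrac{\rho^4}{288}\big)+\omega^2\big(\tfrac{y^5}{14}+\tfrac{5y^3\rho^2}{126}-\tfrac{y\rho^4}{252}\big)\nonumber\\
&+\omega^3\big(\tfrac{y^6}{36}+\tfrac{5y^4\rho^2}{336}-\tfrac{5y^2\rho^4}{2016}+\tfrac{\rho^6}{16128}\big)\Big].
\end{align}
The operator $\partial_y+\Omega\rho\partial_\rho$ commutes with $\rho^me^{-\omega y}$. Applying \eqref{U} to these expressions and to the octupoles gives \eqref{Ulm}.

\subsection*{Cubic vertex}

At $\Omega=0$ the bulk action has no cubic term on the linear solution. At first order in $\Omega$, with $\beta=\mathrm{Im}\,\xi=\partial_zB$, the cubic term is
\begin{equation}\label{M3}
\cM_3=\frac\Omega{2\pi}\int\dd^3x\left[B\,\partial_z\xi\,\partial_z\bar\xi-z\beta\,\nabla\xi\cdot\nabla\bar\xi-\xi\bar\xi\,\partial_z\beta\right].
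\end{equation}
The first term comes from \eqref{gauge}, and the other two from $(1-\Xi\bar\Xi)^{-2}$.

In the middle term we use $2\nabla\xi\cdot\nabla\bar\xi=\nabla^2(\xi\bar\xi)-\xi\nabla^2\bar\xi-\bar\xi\nabla^2\xi$ and integrate by parts, with
\begin{equation}
\nabla^2\xi=-4\pi\sum_Am_A\,\delta^3(\mathbf x-\bar Z_A).
\end{equation}
The delta functions at $Z_A$ and $\bar Z_A$ each give $-\frac12\Omega m_Aa_Au_A^2$. What remains of the integrand is $B\,\partial_z\xi\,\partial_z\bar\xi-2\xi\bar\xi\,\partial_z^2B$. We insert $B=(\Theta-\bar\Theta)/2i$, whose two terms contribute equally by reflection symmetry. Integrating by parts in $z$ gives
\begin{equation}\label{M3b}
\cM_3=-\Omega\sum_Am_Aa_Au_A^2+\frac\Omega{4\pi i}\int\dd^3x\,\Theta^2\,\partial_z^3\bar\xi .
\end{equation}
The first term changes $1-3\Omega a_A$ in \eqref{quad} to $1-4\Omega a_A$. This gives the first line of \eqref{W}.

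For the wave \eqref{PQC}, which we denote by $\Theta_e$, we have $\partial_z^3\Theta_e=0$. The part of the last term of \eqref{M3b} that is linear in each body and in the wave is therefore
\begin{equation}
-\frac\Omega{2\pi i}\int\dd^3x\;\xi_1\left[\Theta_e\,\partial_z^2\bar\xi_2-\partial_z\Theta_e\,\partial_z\bar\xi_2+\bar\xi_2\,\partial_z^2\Theta_e\right]+(1\leftrightarrow2).
\end{equation}
For a harmonic polynomial $H$ we use the standard integral \cite{Blanchet}
\begin{equation}
\int\frac{H\,\dd^3x}{|\mathbf x-\mathbf p_1||\mathbf x-\mathbf p_2|}=-2\pi|\mathbf p_1-\mathbf p_2|\,\langle H\rangle,
\end{equation}
where the average is over the segment from $\mathbf p_1$ to $\mathbf p_2$. Here $\mathbf p_1=\bar Z_1$ and $\mathbf p_2=Z_2$, whose distance is $R$. The result is
\begin{align}
&-\Omega m_1m_2\left[\partial_{a_2}^2\big(R\langle\theta\rangle\big)+\partial_{a_2}\big(R\langle\partial_y\theta\rangle\big)+R\langle\partial_y^2\theta\rangle\right]+(1\leftrightarrow2)\nonumber\\
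&\quad=\Omega m_1m_2\left\langle\frac{r^2}{R^3}\theta+\frac aR(1+2\alpha)\partial_y\theta-R(1+\alpha+\alpha^2)\partial_y^2\theta\right\rangle+(1\leftrightarrow2).
\end{align}
The exchange of the bodies sends $y\to-y$ and $\alpha\to1-\alpha$. Adding the two terms gives the second line of \eqref{W}.

\subsection*{The Kerr metric in the rotating frame}

To first order in $\Omega$ the background is invariant under transverse translations, so body 1 can be placed on the axis. In Boyer--Lindquist coordinates, let $\tilde r=r_{\rm BL}-m_1$ and $\varrho=\tilde r+ia_1\cos\vartheta$. To first order in $\Omega$, the Ernst potential of $k$ is
\begin{equation}\label{kerr}
\cE=1+2i\Omega(\tilde r-2m_1)\cos\vartheta-\frac{2m_1(1-2\Omega a_1\sin^2\vartheta)}{\varrho+m_1}.
\end{equation}
In Weyl coordinates $z_W=\tilde r\cos\vartheta$ and $\rho_W^2=(\tilde r^2+a_1^2-m_1^2)\sin^2\vartheta$, the three-metric is
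\begin{equation}
\gamma=e^{2\Gamma}(\dd\rho_W^2+\dd z_W^2)+\rho_W^2\dd\varphi^2,\qquad
\Gamma=\frac{\left(2\Omega m_1a_1\tilde r-\frac12m_1^2\right)\sin^2\vartheta}{\tilde r^2+a_1^2\cos^2\vartheta}+O(\Omega m_1^2,m_1^3).
\end{equation}
At fixed $\rho_W$ one has $\sin^2\vartheta\,\dd z_W/(\tilde r^2+a_1^2\cos^2\vartheta)=\dd\cos\vartheta/\tilde r$. To the accuracy needed in $\cE$, the Gaussian coordinates \eqref{gauge} are then given by
\begin{equation}
z=z_W+2\Omega m_1a_1\cos\vartheta-\frac{m_1^2}2\int_0^{\cos\vartheta}\frac{\dd\cos\vartheta}{\tilde r},\qquad
\rho_W=\rho\,(1+2\Omega B),\qquad B=m_1\arctan\frac{a_1}{\tilde r}.
\end{equation}

Now redefine $\tilde r$, $\cos\vartheta=i\eta$ and $\varrho$ by the flat relations $y=\tilde r\eta$, $\rho^2=(\tilde r^2+a_1^2)(1+\eta^2)$ and $\varrho^2=\rho^2-(y+a_1)^2$. Expanding \eqref{kerr} gives
\begin{align}
\cE={}&1-2\Omega y-\frac{2m_1[1-2\Omega(y+a_1)]}\varrho+\frac{2m_1^2}{\varrho^2}\nonumber\\
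&+\Omega m_1^2\left[-\int_0^\eta\frac{\dd\eta}{\tilde r}-\frac{4a_1}{\varrho^2}+\frac{4a_1^2\eta(1+\eta^2)}{\varrho^3}+\frac{4\rho^2}{\varrho^3}\arctan\frac{a_1}{\tilde r}\right].
\end{align}
The term linear in $m_1$ reproduces \eqref{xiA}. Inserting $\cE$ in \eqref{body} for body 2 and eliminating $e_2$, we obtain \eqref{M112} with
\begin{equation}
K=2a(V-a_2V')^2-2a_2V(V-a_2V')-2a_1V^2-\frac12\int_0^\eta\frac{\dd\eta}{\tilde r}+2V^3\left[a_1^2\eta(1+\eta^2)+r^2\arctan\frac{a_1}{\tilde r}\right],
\end{equation}
evaluated at $\rho=r$ and $y=a_2$. Through cubic order, and for $r=1$,
\begin{equation}
\eta=a_2+\tfrac12a_2(a_1^2+a_2^2),\qquad \int_0^\eta\frac{\dd\eta}{\tilde r}=a_2+a_1^2a_2+\tfrac23a_2^3,\qquad \arctan\frac{a_1}{\tilde r}=a_1+\tfrac16a_1^3+\tfrac12a_1a_2^2 .
\end{equation}
These expansions give \eqref{K}.

\section{Matching to the Kerr black hole}\label{app:match}

We consider a single hole, and in this appendix $M$ and $a$ denote its mass and spin length. We compare \eqref{body} with the general worldline action of a spinning body \cite{Porto,LS}, evaluated on an orbit of $k$.

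At first order in $M$, both are $M\sqrt f$ times a power series in $a$. The coefficients are scalars built from the acceleration $\mathbf g$ and the vorticity $\varpi$ of the orbits of $k$, the curvature and its derivatives. By reflection symmetry, $\mathbf g$ lies in the orbital plane, while the spin and the vorticity are normal to it. Terms with three curvatures, or with two curvatures and a further power of $M$, are of relative order $v^4$. We examine the difference of the two actions in three steps.

\subsection*{Terms linear in the curvature}

Set $\mathbf g=0$ by placing the hole on the rotation axis, and work to linear order in a vacuum perturbation. Both actions are invariant under rotations about the axis, so only the axisymmetric part of the perturbation contributes. That part is also invariant under $\partial_t$.

On the axis of a stationary axisymmetric field, the Ernst potential of $k$ is that of $\partial_t$ plus $2i\Omega z$, where $z$ is length measured with $\gamma$. Let the former potential of $\partial_t$ be $1-2\xi$. Then \eqref{body} equals
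\begin{equation}
M-\Omega Ma-M\sum_{j\ge0}\frac{(ia)^j}{j!}\partial_z^j\xi
\end{equation}
for every $\Omega$. This is the coupling of a body with spin $Ma$ and the Kerr multipoles $M(ia)^j$. The difference of the actions therefore contains only terms with a factor $\mathbf g$ or with two curvatures.

\subsection*{Terms containing the acceleration}

A term $M\sqrt f\,\mathbf g\cdot\mathbf Y$ is removed by shifting the worldline by $-\mathbf Y$. The vector $\mathbf Y$ lies in the orbital plane, so it must itself contain $\mathbf g$ or a curvature. The same holds for the force on the body. The shift thus generates only terms with a factor $\mathbf g$ or with two curvatures, and they are of higher order in $a$.

By iteration, the difference reduces to terms with two curvatures and no $\mathbf g$. Shifts of the worldline do not change the stationary value of $\cM$. By dimensional analysis, the remaining terms that contain $\varpi$ begin at $Ma^5\varpi\,(\mathrm{Riem})^2$. They affect order $v^3$ only from the fifth power of spin on.

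\subsection*{Static terms quadratic in the curvature}

What is left is a static term $M\mathcal Q$, where $\mathcal Q$ is a quadratic form in the second and higher derivatives of $\xi$. We show that $\mathcal Q=0$. The argument uses the static Teukolsky solutions that underlie the vanishing of the Kerr Love numbers \cite{LCF,Chia,CDI}.

Set $\Omega=0$ and place the hole in a reflection-symmetric stationary field. Add a uniform field to cancel the net force; this does not change $\mathcal Q$. At first order in $M$, the response in $\xi$ is a decaying harmonic function. By \eqref{quad}, the action \eqref{body} contributes only a monopole and a dipole at $\bar Z$, of the form $(\kappa_0+\kappa_1\partial_z)\varrho^{-1}$. A nonzero $\mathcal Q$ would add multipoles with $\ell\ge2$ for some external field.

We now compute the gauge-invariant Weyl scalar $\psi_0$ of this solution. The electric and magnetic parts of the Weyl tensor of a stationary vacuum field combine into the trace-free part of
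\begin{equation}
\frac1{2f}\left[\nabla_i\nabla_j\cE+\frac{\nabla_i\cE\,\nabla_j\cE}{2f}\right]
\end{equation}
(cf.\ \cite{Simon}). In the Kinnersley tetrad, $\bar\psi_0$ is proportional to the contraction of this tensor with two copies of $f^{-1/2}(\bar\varrho+M)^{-1}\mathbf t$, where
\begin{equation}
\mathbf t=\partial_\vartheta-\frac i{\sin\vartheta}\partial_\varphi+ia\sin\vartheta\left(\partial_{\tilde r}+\frac a{\tilde r^2+a^2-M^2}\partial_\varphi\right).
\end{equation}
This vector is null and annihilates $\varrho$.

The background has $\xi=M/\varrho$, and $\gamma$ is flat up to $O(M^2)$. The perturbation of $\gamma$ is $O(M)$, so it enters $\psi_0$ only at $O(M^2)$. The $O(M)$ terms of the prefactor $f^{-2}(\bar\varrho+M)^{-2}\,\dd\cE/\dd\xi$ cancel. Hence
\begin{equation}\label{psi0}
\bar\psi_0\propto\bar\varrho^{-2}\,t^it^j\partial_i\partial_j\,\delta\xi+O(M^2),
\end{equation}
with flat derivatives. The operator $t^it^j\partial_i\partial_j$ annihilates the monopole and the dipole at $\bar Z$. At large $\tilde r$ it reduces to the square of the spin-lowering operator, which annihilates no harmonic with $\ell\ge2$. A nonzero $\mathcal Q$ would therefore give $\psi_0$ a decaying term of first order in $M$.

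For the actual black hole, $\psi_0$ is a sum of spin-weighted harmonics times the static radial solutions that are regular on the horizon. With $\kappa^2=M^2-a^2$, these are \cite{LCF,Chia,CDI}
\begin{equation}\label{teuk}
(\tilde r^2-\kappa^2)^{-2}\left(\frac{\tilde r-\kappa}{\tilde r+\kappa}\right)^{iam/2\kappa}p_{\ell m}(\tilde r),
\end{equation}
where $p_{\ell m}$ is a monic polynomial of degree $\ell+2$. The radial equation depends on $M$ only through $\tilde r$ and $\kappa^2$. Its recursion fixes the coefficients of $p_{\ell m}$ as polynomials in $am$ and $\kappa^2$.

The expansion of \eqref{teuk} at large $\tilde r$ therefore contains only even powers of $M$. The dissipative response is proportional to $am\prod_{j=1}^\ell(j^2\kappa^2+a^2m^2)$, which starts at $M^2$. The $M^0$ term is thus the external field itself. A term of first order in $M$ could only redefine the coefficients of these non-decaying solutions. So $\psi_0$ has no decaying term at that order, and $\mathcal Q=0$.

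It follows that \eqref{body} is exact in spin through order $v^2$, and correct through cubic order in spin at order $v^3$.

\end{document}
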